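\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dd}{\mathrm d}

\title{Nishino's algebraicity theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Nishino's theorem on algebraic level curves to fibers of any dimension: a Stein family with algebraic fibers of log general type over a non-pluripolar set is bimeromorphically algebraic. In fiber dimension at least three, neither ``general type'' nor ``bimeromorphically'' can be omitted.
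\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a connected complex manifold $M$ of dimension $n$ and an integer $m\ge1$, put
\[
 A_m(M)=\Bigl\{u\in H^0(M,mK_M):\int_M|u|^{2/m}<\infty\Bigr\}.
\]
We say that $M$ is of \emph{general type} if some $A_m(M)$ contains $u_0,\dots,u_n$ with $\dd(u_1/u_0)\wedge\dots\wedge\dd(u_n/u_0)\not\equiv0$. For a quasi-projective manifold this means log general type \cite{Sak77}. We say that $M$ is \emph{almost algebraic} if the complement of some proper analytic subset of $M$ is biholomorphic to an affine algebraic variety.

By a \emph{Stein family} we mean a surjective holomorphic map $\pi\colon X\to B$ between connected Stein manifolds of positive dimension, such that every fiber $X_t$ is irreducible of dimension $n=\dim X-\dim B\ge1$ and contains a point at which $\pi$ is a submersion. Surjective submersions with connected fibers are the basic examples. Our main theorem reads as follows.

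\begin{theorem}[Algebraicity theorem]\label{thm:main}
Let $\pi\colon X\to B$ be a Stein family. Assume that $X_t$ is almost algebraic and of general type for all $t$ in a non-pluripolar set of regular values. Then there are meromorphic functions $z=(z_1,\dots,z_n)$ and $w$ on $X$, a proper analytic subset $Z\subset X$, and polynomials $P\in\OO(B)[z,w]$ and $Q\in\OO(B)[z]$ such that
\begin{equation}\label{eq:main}
 (\pi,z,w)\colon X\setminus Z\longrightarrow\{P=0,\ Q\ne0\}\subset B\times\C^{n+1}
\end{equation}
is biholomorphic.

In particular, $X_t$ is almost algebraic for every regular value $t$ outside a proper analytic subset of $B$. Moreover, it is of general type for $t$ outside a pluripolar set.
\end{theorem}

Thus $X\setminus Z$ is Zariski open in a closed subvariety of $B\times\mathbb P^{n+1}$. The algebraic structures in the hypothesis are abstract, and nothing is assumed about their dependence on $t$.

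The model for this statement is a theorem of Nishino \cite{Nis70,Nis73}. If an entire function on $\C^2$ has an algebraic level component for a set of values of positive capacity, then all its level components are algebraic. See also Yamaguchi \cite{Yam73}. This is the first step in Nishino's reduction of such functions to polynomials \cite{Nis75}. Ohsawa \cite{Ohs20a,Ohs20b} reproved and generalized the related rigidity theorem for Stein families of complex lines \cite{Nis69} by $L^2$ methods. Forstneri\v c \cite[\S10]{For23} showed that a limit of fibers $\C^n$ in a Stein family need not be $\C^n$. To our knowledge, no version of the algebraicity theorem was known for fibers of dimension $n\ge2$.

For curves, algebraicity means parabolicity together with finite topological type, and each property can be followed along the family. This approach breaks down in higher dimension. Under the hypothesis of Theorem~\ref{thm:main}, almost all fibers over an open set may have infinite Betti numbers (Example~\ref{ex:almost}). We follow instead the dimensions of spaces of integrable forms. Theorem~\ref{thm:direct} shows that these dimensions are constant outside a pluripolar set, and that the direct image is coherent when they are finite, although $\pi$ is not proper. We use it twice. Applied to pluricanonical forms, it produces the functions $z$. Applied to functions of moderate growth on the resulting Riemann domain, it produces the equations.

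The proof of Theorem~\ref{thm:direct} uses a technique of Xia \cite[Proposition~4.2]{Xia26}, who detects the rank of finitely many functionals on fiberwise Bergman spaces by a plurisubharmonic determinant. Our norms are not Hilbertian, so the determinant is replaced by a volume. The plurisubharmonic variation of such norms is due to Berndtsson--P\u aun \cite{BP10}; see \cite{DWZZ18} for pseudoconvex families. We obtain it by the method of Guan--Zhou \cite{GZ15}.

In Section~\ref{sec:functions} we remove all assumptions on the fibers of a single function, and recover the form of Nishino's statement.

\begin{corollary}\label{cor:functions}
Let $f$ be a non-constant holomorphic function on a connected Stein manifold of dimension $n+1\ge2$, for instance an entire function on $\C^{n+1}$. Assume that, for a non-polar set of regular values $t$, some component of $f^{-1}(t)$ is almost algebraic and of general type. Then all but countably many irreducible components of the level sets of $f$ are smooth and almost algebraic.
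\end{corollary}

Section~\ref{sec:examples} shows that each difference from Nishino's theorem is forced. For $n\ge3$, the general type hypothesis cannot be dropped, and ``almost algebraic'' in the conclusion cannot be improved to ``algebraic''. For $n\ge2$, exceptional fibers do occur. We do not decide the first two points for $n=2$, and we do not treat the reduction of $f$ to a polynomial.

\section{Preliminaries}

We write $\Delta$ for the unit disc and $\mu$ for Lebesgue measure on $\Delta^k$, normalized to have mass one. Pluripolar means locally pluripolar. Line bundles are written additively.

\subsection{Integrable forms and their extension}

Let $m\ge1$, and let $L$ be a line bundle with a singular metric $e^{-\varphi}$ whose local weights are plurisubharmonic (psh). We only consider two cases:
\begin{equation}\label{eq:cases}
 \text{(a) } m=1;\qquad\qquad\text{(b) } L\text{ is trivial and }\varphi=0.
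\end{equation}
For a fiber $Y_t$ of a submersion and $u\in H^0(Y_t,mK_{Y_t}+L)$, put
\[
 \|u\|=\int_{Y_t}\bigl(|u|^2e^{-\varphi}\bigr)^{1/m},\qquad A(Y_t)=\{u:\|u\|<\infty\}.
\]
The integrand is zero on any component on which $u\equiv0$. Note that $\|cu\|=|c|^{2/m}\|u\|$, and that $A(Y_t)=A_m(Y_t)$ in case (b).

Since $\varphi$ is locally bounded above, the sub-mean value inequality bounds $u$ locally in terms of $\|u\|$, locally uniformly in $t$. Montel's theorem and Fatou's lemma then give the following compactness property.
\begin{itemize}
\item[(N)] If $t_j\to t$ and $u_j\in A(Y_{t_j})$ satisfy $\|u_j\|\le1$, then a subsequence converges locally uniformly, in local product coordinates, to some $u\in A(Y_t)$ with $\|u\|\le1$. The same holds if the $u_j$ are defined only on the members of an exhaustion.
\end{itemize}

\begin{proposition}\label{prop:OT}
Let $Y$ be a Stein manifold and let $Y\to\Delta^k$ be a holomorphic map which is a submersion at every point of $Y_0$. In either case of \eqref{eq:cases}, every $u\in A(Y_0)$ extends to a section $s\in H^0(Y,mK_{Y/\Delta^k}+L)$ with
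\[
 \int_{\Delta^k}\|s_t\|\,\dd\mu(t)\le C_k\|u\|.
\]
The constant depends only on $k$, and one can take $C_1=1$.
\end{proposition}

\begin{proof}
Case (a) is the Ohsawa--Takegoshi theorem \cite{OT87,Dem00}, with the optimal constant of \cite{Blo13,GZ15} when $k=1$.

For case (b) we recall the iteration of \cite{BP10}. Let $s^{(0)}$ be any holomorphic extension of $u$, and work on a Stein open set $Y'\Subset Y$. Given $s^{(j)}$, apply case (a) to the bundle $(m-1)K_{Y/\Delta^k}$ with the weight $(1-\frac1m)\log|s^{(j)}|^2$, and call the resulting extension $s^{(j+1)}$. On components where $s^{(j)}\equiv0$ we take $s^{(j+1)}=0$. Let $I_j=\int\|s^{(j)}_t\|\,\dd\mu$, computed on $Y'$. Then $I_0<\infty$, and H\"older's inequality gives
\[
 I_{j+1}\le(C_k\|u\|)^{1/m}I_j^{1-1/m}.
\]
Hence $\limsup I_j\le C_k\|u\|$. Take normal limits, first in $j$ and then as $Y'$ exhausts $Y$.
\end{proof}

We need two more classical results. The first is Berndtsson's complex Pr\'ekopa theorem \cite{Ber98}. The second is H\"ormander's estimate \cite[Theorem~4.4.2]{Hor90}, which holds on Stein Riemann domains by \cite{Dem82}.

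\begin{theorem}\label{thm:prekopa}
Let $U$ be a polydisc, and let $\phi$ be psh on $U\times\C^q$ with $\phi(t,e^{i\theta}\lambda)=\phi(t,\lambda)$ for all real $\theta$. Then $t\mapsto-\log\int_{\C^q}e^{-\phi(t,\lambda)}\dd V(\lambda)$ is psh or identically $-\infty$.
\end{theorem}

\begin{theorem}\label{thm:hormander}
Let $z\colon G\to\C^n$ be a local biholomorphism from a Stein manifold, and let $\phi$ be psh on $G$. If $v$ is a $\bar\partial$-closed $(0,1)$-form with $\int|v|^2e^{-\phi}\dd V(z)<\infty$, then $v=\bar\partial u$ for some $u$ with
\[
 \int_G|u|^2e^{-\phi}(1+|z|^2)^{-2}\dd V(z)\le\int_G|v|^2e^{-\phi}\dd V(z).
\]
\end{theorem}

\subsection{Linear relations on a Stein family}

Let $\pi\colon X\to B$ be a Stein family. We write $X_V=\pi^{-1}(V)$, and $s_t$ for the restriction of a section $s$ to $X_t$. The map $\pi$ is open, and its submersive points form a dense connected subset of each fiber. Its critical values lie in a countable union of locally closed submanifolds of positive codimension, so they form a pluripolar set.

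Each point of $B$ is the center of a coordinate polydisc $U$ which is the base of a \emph{product chart}. By this we mean an open set $U\times\Delta^n\subset X$ on which $\pi$ is the first projection. After trivializing a line bundle on the chart, we expand its sections as
\[
 s(t,y)=\sum_{\alpha\in\mathbb N^n}c_\alpha(s)(t)\,y^\alpha .
\]
As $X_t$ is irreducible, $s_t=0$ if and only if all $c_\alpha(s)$ vanish at $t$. We shall also use the Noether property: an increasing sequence of coherent subsheaves of $\OO_U^N$ is locally stationary.

\begin{lemma}\label{lem:relations}
Let $h_1,\dots,h_N$ be holomorphic sections of a line bundle on $X$. The set $\Sigma$ on which $\dim\operatorname{span}(h_{1,t},\dots,h_{N,t})$ is not maximal is a proper analytic subset of $B$. For $t\notin\Sigma$, every linear relation among the $h_{i,t}$ is the value at $t$ of a relation $\sum a_ih_i=0$ with $a_i\in\OO(B)$.
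\end{lemma}

\begin{proof}
In a product chart, the dimension in question is the rank of the matrix $(c_\alpha(h_i)(t))_{\alpha,i}$. Since $B$ is connected, the generic rank is the same in all charts, and $\Sigma$ is cut out by minors.

The sheaf of relations $\{a\in\OO_B^N:\sum a_ih_i=0\}$ is locally the kernel of this matrix. By the Noether property, finitely many rows suffice locally, so the sheaf is coherent. Off $\Sigma$ it is a subbundle of $\OO_B^N$, whose fiber at $t$ is the space of relations among the $h_{i,t}$. Cartan's Theorem A concludes the proof.
\end{proof}

\section{A direct image theorem for Stein families}

Fix a Stein family $\pi\colon X\to B$, and $m$, $L$, $\varphi$ as in \eqref{eq:cases}. For regular values $t$ put $r(t)=\dim A(X_t)$, and let $r=\sup_tr(t)\in\mathbb N\cup\{\infty\}$. Define a sheaf $\EE$ on $B$ by
\[
 \EE(V)=\bigl\{s\in H^0(X_V,mK_{X/B}+L):s_t\in A(X_t)\text{ for almost every }t\in V\bigr\}.
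\]

\begin{theorem}\label{thm:direct}
\begin{enumerate}
\item We have $r(t)=r$ outside a pluripolar set. In particular, if $r(t)$ is finite on a non-pluripolar set, then $r<\infty$.
\item If $r<\infty$, then $\EE$ is coherent of rank $r$. There are $s_1,\dots,s_r\in\EE(B)$ and a proper analytic subset $\Sigma\subset B$ with the following property. For $t\notin\Sigma$, the $s_{i,t}$ are linearly independent, and their span contains $s_t$ for every section $s$ of $\EE$ near $t$.
\item If $r<\infty$, the $s_{i,t}$ form a basis of $A(X_t)$ for $t$ outside a pluripolar set.
\end{enumerate}
\end{theorem}

Plurisubharmonicity enters through the following lemma.

\begin{lemma}\label{lem:ev}
Let $U\times\Delta^n$ be a product chart and let $a_1,\dots,a_q\in\Delta^n$. For a regular value $t\in U$, define
\[
 \ev_t\colon A(X_t)\to\C^q,\qquad u\mapsto\bigl(u(t,a_1),\dots,u(t,a_q)\bigr).
\]
If $\ev_t$ is surjective for one regular value, then it is surjective for all $t\in U$ outside a pluripolar set.
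\end{lemma}

\begin{proof}
It suffices to work on an arbitrary polydisc $U'\Subset U$ containing the given value. Choose a polydisc $\Delta'\Subset\Delta^n$ containing the $a_i$. Exhaust $X$ by Stein open sets $Y_1\Subset Y_2\Subset\cdots$ with $U'\times\Delta'\Subset Y_1$. Let $C_j$ be the image of the set of critical points of $\pi$ in $\overline{Y_j}$. It is compact and pluripolar. For $t\in U'\setminus C_j$ and $\lambda\in\C^q$, put
\[
 \nu_j(t,\lambda)=\sup\Bigl\{\Bigl|\sum_i\lambda_iu(t,a_i)\Bigr|:u\in A(Y_j\cap X_t),\ \|u\|\le1\Bigr\}.
\]
We have $\nu_j\le C|\lambda|$. By (N), the supremum is attained and $\nu_j$ is upper semicontinuous.

\smallskip\noindent\textbf{Step 1}. We show that $\log\nu_j$ is psh or identically $-\infty$. Let $\zeta\mapsto(t(\zeta),\lambda(\zeta))$, $\zeta\in\overline\Delta$, be an affine disc in $(U'\setminus C_j)\times\C^q$. Write $\nu_j(\zeta)$ for the value of $\nu_j$ along it. We may assume that $\nu_j(0)>0$. The set
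\[
 Y=\{(x,\zeta)\in Y_j\times\Delta:\pi(x)=t(\zeta)\}
\]
is a Stein manifold, and $Y\to\Delta$ is a submersion with fibers $Y_j\cap X_{t(\zeta)}$. By Proposition~\ref{prop:OT}, an extremal section at $\zeta=0$ extends to a section $s$ with $\int\|s_\zeta\|\,\dd\mu\le1$. The holomorphic function $g(\zeta)=\sum_i\lambda_i(\zeta)s_\zeta(t(\zeta),a_i)$ satisfies
\[
 |g(0)|=\nu_j(0),\qquad|g(\zeta)|\le\nu_j(\zeta)\|s_\zeta\|^{m/2}\quad\text{almost everywhere}.
\]
Jensen's inequality now gives the required sub-mean value inequality:
\[
 \log\nu_j(0)\le\int\log|g|\,\dd\mu\le\int\log\nu_j\,\dd\mu+\frac m2\log\int\|s_\zeta\|\,\dd\mu\le\int\log\nu_j\,\dd\mu.
\]

\smallskip\noindent\textbf{Step 2}. Being locally bounded above, $\log\nu_j$ extends across $C_j\times\C^q$ as a psh function, or as $-\infty$. The extended functions $\nu_j$ decrease with $j$. Let $\nu$ be their limit. Then $\nu^2$ is psh on $U'\times\C^q$ and invariant under $\lambda\mapsto e^{i\theta}\lambda$. For a regular value $t$, property (N) gives
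\[
 \nu(t,\lambda)=\sup\{|\lambda\cdot\ev_t(u)|:u\in A(X_t),\ \|u\|\le1\}.
\]
This is a seminorm in $\lambda$, and it is a norm exactly when $\ev_t$ is surjective. Hence $\ev_t$ is surjective exactly when
\[
 -\log\int_{\C^q}e^{-\nu(t,\lambda)^2}\dd V(\lambda)>-\infty.
\]
The left-hand side is finite at one point, so it is psh on $U'$ by Theorem~\ref{thm:prekopa}. Its polar set is pluripolar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
\textbf{Step 1}. Fix an integer $1\le q\le r$, and let $G_q\ne\varnothing$ be the set of regular values with $r(t)\ge q$. Suppose that $G_q$ meets the base $U$ of a product chart at $t_1$. Sections on $X_{t_1}$ are determined by their restrictions to $\{t_1\}\times\Delta^n$, so we can choose $a_1,\dots,a_q$ making $\ev_{t_1}$ surjective. By Lemma~\ref{lem:ev}, $U\setminus G_q$ is pluripolar. Then $G_q$ meets the base of every product chart that overlaps $U$. As $B$ is connected, $B\setminus G_q$ is pluripolar. Taking the union over $q$ proves (1).

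\smallskip\noindent\textbf{Step 2}. Assume that $0<r<\infty$, the case $r=0$ being trivial. Let $U$ be the base of a product chart, and choose $t_1\in U$ with $r(t_1)=r$. An automorphism of $U$ moves $t_1$ to the center, so Proposition~\ref{prop:OT} extends a basis of $A(X_{t_1})$ to sections $\sigma_1,\dots,\sigma_r\in\EE(U)$. Choose multi-indices $\alpha_1,\dots,\alpha_r$ with
\[
 D=\det\bigl(c_{\alpha_j}(\sigma_i)\bigr)\not\equiv0.
\]
For almost every $t$, the $\sigma_{i,t}$ are $r$ independent elements of $A(X_t)$, hence a basis. By Cramer's rule, every $s\in\EE(V)$ with $V\subset U$ satisfies $Ds=\sum b_i\sigma_i$ for a unique $b\in\OO(V)^r$. Conversely, $D^{-1}\sum b_i\sigma_i$ belongs to $\EE(V)$ whenever it is holomorphic on $X_V$.

Holomorphy can be tested in the chart. Indeed, let $\Gamma$ be an irreducible component of $\{D=0\}\cap V$. The submersive points of $\pi$ over $\Gamma_{\mathrm{reg}}$ form a connected manifold, which is dense in $\pi^{-1}(\Gamma)$ for dimension reasons. So $\pi^{-1}(\Gamma)$ is irreducible, and it meets the chart. The polar set of $D^{-1}\sum b_i\sigma_i$ is a union of such hypersurfaces. It follows that $\EE|_U$ is isomorphic to
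\[
 \Bigl\{b\in\OO_U^r:\sum_ib_ic_\alpha(\sigma_i)\in D\,\OO_U\text{ for all }\alpha\Bigr\}.
\]
By the Noether property, finitely many $\alpha$ suffice locally. This sheaf is therefore coherent. It has rank $r$ because it contains $D\,\OO_U^r$.

\smallskip\noindent\textbf{Step 3}. Cartan's Theorem A gives $s_1,\dots,s_r\in\EE(B)$ that are independent over $\OO(B)$. By Lemma~\ref{lem:relations}, the $s_{i,t}$ are independent outside a proper analytic set $\Sigma$. Let $s$ be a local section of $\EE$. The minors of order $r+1$ of the Taylor coefficient matrix of $s_1,\dots,s_r,s$ vanish almost everywhere, hence identically. This proves (2).

For a regular value $t\notin\Sigma$, Proposition~\ref{prop:OT} and (2) give $A(X_t)\subseteq\operatorname{span}(s_{1,t},\dots,s_{r,t})$. Equality holds when $r(t)=r$, so (3) follows from (1).
\end{proof}

\section{The algebraicity theorem}

\subsection{The Riemann domain and notation}

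Let $\pi\colon X\to B$ be a Stein family, and let $s_0,\dots,s_n$ be holomorphic sections of a line bundle $\Lambda$ on $X$, with $s_0\not\equiv0$. Put $z_i=s_i/s_0$, and write $\dd z$ for the relative form $\dd z_1\wedge\dots\wedge\dd z_n$. The Wronskian
\[
 W=s_0^{n+1}\dd z=\sum_i(-1)^is_i\,\dd s_0\wedge\dots\wedge\widehat{\dd s_i}\wedge\dots\wedge\dd s_n
\]
is a holomorphic section of $(n+1)\Lambda+K_{X/B}$. Here a relative form is viewed in $K_{X/B}=K_X-\pi^*K_B$ by wedging with a local volume form of $B$. Set
\[
 \vartheta=s_0W,\qquad\Lambda'=(n+2)\Lambda+K_{X/B},\qquad\Omega=\{\vartheta\ne0\}.
\]
Assume that $\vartheta\not\equiv0$. Then $\Omega$ is Stein, and $(\pi,z)\colon\Omega\to B\times\C^n$ is a local biholomorphism. The fibers $\Omega_t$ are connected. By Lemma~\ref{lem:relations}, $\Sigma_0=\{t:\Omega_t=\varnothing\}$ is a proper analytic subset of $B$.

Call $t\notin\Sigma_0$ a \emph{finite value} if, for some nonzero polynomial $q$ on $\C^n$, the map
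\begin{equation}\label{eq:finite}
 z\colon G_t=\Omega_t\cap\{q(z)\ne0\}\longrightarrow\C^n\setminus\{q=0\}
\end{equation}
is a finite covering. By the Riemann existence theorem, $G_t$ is then an irreducible affine variety on which $z$ is regular. Most of this section is devoted to the next criterion, in which general type plays no role.

\begin{theorem}\label{thm:criterion}
If the set $E$ of finite values is non-pluripolar, then there are $w,Z,P,Q$ as in Theorem~\ref{thm:main} for which \eqref{eq:main} is biholomorphic.
\end{theorem}

For $x\in\Omega_t$, let $\delta(x)$ be the supremum of the radii $\rho\le1$ such that $z$ maps a neighborhood of $x$ in $\Omega_t$ biholomorphically onto the ball of radius $\rho$ around $z(x)$. The function $\delta$ is lower semicontinuous on $\Omega$. It is the infimum of $1$ and of the directional boundary distances of $\Omega$ in the directions of $\C^n$. Oka's theorem, applied over coordinate polydiscs of $B$, shows that $-\log\delta$ is psh on $\Omega$. Put
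\[
 \psi=-4\log\delta+(n+2)\log(1+|z|^2),
\]
\[
 H_t=\Bigl\{f\in\OO(\Omega_t):\|f\|_t^2=\int_{\Omega_t}|f|^2e^{-\psi}\dd V(z)<\infty\Bigr\}.
\]

\subsection{Functions of moderate growth}

The first lemma is a standard application of H\"ormander's estimate.

\begin{lemma}\label{lem:peak}
Let $x\in\Omega_t$ and $a=z(x)$. There is $f\in H_t$ with $f(x)=1$ which vanishes at all other points of $\Omega_t$ over $a$ and satisfies
\[
 \|f\|_t^2\le C(1+|a|^2)^n\delta(x)^2.
\]
The constant $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Put $d=\delta(x)$. On the sheet through $x$, take a cut-off function $\chi$ supported in $\{|z-a|\le d/2\}$, equal to $1$ on $\{|z-a|\le d/4\}$, with $|\dd\chi|\le C/d$. On its support we have $\delta\le2d$. Theorem~\ref{thm:hormander}, with $\phi=-4\log\delta+2n\log|z-a|$, gives a solution of $\bar\partial u=\bar\partial\chi$ such that
\[
 \int_{\Omega_t}\frac{|u|^2\,\delta^4}{|z-a|^{2n}(1+|z|^2)^2}\,\dd V\le Cd^2.
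\]
Near each point over $a$, the function $u$ is holomorphic, and this estimate forces it to vanish at that point. Since $|z-a|^2\le(1+|z|^2)(1+|a|^2)$, the function $f=\chi-u$ has the stated properties.
\end{proof}

\begin{lemma}\label{lem:finite}
If $t\in E$, then $H_t$ is finite-dimensional and its elements are rational on $G_t$.
\end{lemma}

\begin{proof}
On $G_t$ we have
\[
 \delta\ge\min\bigl(1,\operatorname{dist}(z,\{q=0\})\bigr)\ge c\,|q(z)|\,(1+|z|^2)^{-\deg q/2}.
\]
Hence, with $l=n+2+2\deg q$, every $f\in H_t$ satisfies
\[
 \int_{G_t}|fq^2|^2(1+|z|^2)^{-l}\dd V<\infty.
\]
Choose a smooth projective compactification $\overline G$ of $G_t$ on which $z$ extends to a morphism to $\mathbb P^n$. Then $fq^2\dd z$ is a section of $K_{\overline G}+z^*\OO(l)$ which is square integrable for a smooth metric. It therefore extends holomorphically to $\overline G$, and both claims follow.
\end{proof}

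\begin{lemma}\label{lem:weight}
For a large integer $\ell$, the weight $\varphi=\psi+\ell\log|\vartheta|^2$ extends to a psh weight on the line bundle $L=\ell\Lambda'$ over $X$.
\end{lemma}

\begin{proof}
The weight is psh on $\Omega$, so it suffices to bound it from above locally on $X$. Work in a coordinate ball on which all bundles are trivial. Let $x\in\Omega$ vary in a compact part of the ball, and put $\varepsilon=|\vartheta(x)|$. Then $|s_0(x)|\ge c\varepsilon$ and $|W(x)|\ge c\varepsilon$.

On a ball of radius $c\varepsilon$ around $x$, the function $s_0$ does not vanish, and the first and second derivatives of $(\pi,z)$ are $O(\varepsilon^{-3})$. The Jacobian of $(\pi,z)$ at $x$ is $W/s_0^{n+1}$, of modulus at least $c\varepsilon$. By the inverse function theorem with bounds, $(\pi,z)$ maps a neighborhood of $x$ biholomorphically onto a ball of radius $c\varepsilon^\kappa$ centered at the image of $x$, where $\kappa$ depends only on $\dim X$. This neighborhood lies in $\Omega$, so $\delta(x)\ge c\varepsilon^\kappa$. Also $|z(x)|\le C/\varepsilon$. Thus any $\ell\ge2\kappa+n+2$ works.
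\end{proof}

\begin{proposition}\label{prop:generators}
Assume that $E$ is non-pluripolar. There are $f_1,\dots,f_r\in\OO(\Omega)$ and a proper analytic set $\Sigma\supseteq\Sigma_0$ in $B$ with the following properties.
\begin{enumerate}
\item Each $\vartheta^{\ell+1}f_i$ extends to a holomorphic section of $(\ell+1)\Lambda'$ on $X$.
\item For $t\in E$ outside a pluripolar set, the $f_i$ are rational on $G_t$.
\item For $t\notin\Sigma$, the map $(z,f_1,\dots,f_r)$ is injective on $\Omega_t$.
\item For $t\notin\Sigma$, there is $c_t>0$ such that $\sum_i|f_i|^2\ge c_t(1+|z|^2)^{-n}\delta^{-2}$ on $\Omega_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm:direct} with $m=1$ and the pair $(L,\varphi)$ of Lemma~\ref{lem:weight}. Square integrable holomorphic sections extend across analytic sets, and $\varphi$ is locally bounded above. Hence, for a regular value $t\notin\Sigma_0$, the map $f\mapsto\vartheta^\ell f\,\dd z$ identifies $H_t$ with $A(X_t)$. Lemma~\ref{lem:finite} and Theorem~\ref{thm:direct}(1) give $r<\infty$.

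Let $F_1,\dots,F_r\in\EE(B)$ be the sections of Theorem~\ref{thm:direct}(2). Let $\Sigma$ be the union of $\Sigma_0$ and the analytic set given there, and put
\[
 f_i=\frac{F_i}{\vartheta^\ell\,\dd z}=\frac{s_0^{n+2}F_i}{\vartheta^{\ell+1}}.
\]
This gives (1). Property (2) follows from Theorem~\ref{thm:direct}(3) and Lemma~\ref{lem:finite}.

Now let $t\notin\Sigma$, possibly a critical value, and let $f\in H_t$. Take a coordinate polydisc $U$ centered at $t$. Since $\pi$ is a submersion on the Stein manifold $\Omega\cap X_U$, Proposition~\ref{prop:OT} extends $\vartheta^\ell f\,\dd z$ to it with finite weighted $L^2$ norm. The extension continues across $\{\vartheta=0\}$ to an element of $\EE(U)$. By Theorem~\ref{thm:direct}(2),
\[
 H_t\subseteq\operatorname{span}(f_{1,t},\dots,f_{r,t}).
\]
Together with Lemma~\ref{lem:peak}, this proves (3).

The $f_{i,t}$ are independent and $H_t$ is finite-dimensional. So there is a constant $C_t$ such that each $f=\sum\lambda_if_{i,t}\in H_t$ satisfies $|\lambda|\le C_t\|f\|_t$. For the function of Lemma~\ref{lem:peak} we obtain
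\[
 1=|f(x)|^2\le C_t^2\,C(1+|z(x)|^2)^n\,\delta(x)^2\sum_i|f_i(x)|^2,
\]
which is (4).
\end{proof}

\subsection{The equations of the family}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\textbf{Step 1}. We choose one good fiber. For $\lambda\in\mathbb Z^r$, put $w_\lambda=\sum\lambda_if_i$. We have $z_i=s_iW/\vartheta$. By Proposition~\ref{prop:generators}(1), finitely many monomials in $z,w_\lambda,f_1,\dots,f_r$ therefore become holomorphic sections of one line bundle after multiplication by a common power of $\vartheta$. Apply Lemma~\ref{lem:relations} to each $\lambda$ and each finite set of such monomials. This produces countably many proper analytic subsets of $B$.

Since $E$ is non-pluripolar, we can choose $t_1\in E$ outside all these sets and outside $\Sigma$, such that the $f_i$ are rational on $G=G_{t_1}$. Every polynomial relation among $z,w_\lambda,f_1,\dots,f_r$ on $G$ is then the value at $t_1$ of a relation on $\Omega$, with coefficients in $\OO(B)$ and involving the same monomials.

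\smallskip\noindent\textbf{Step 2}. We write down the equations. By Proposition~\ref{prop:generators}(3), the map $(z,f_1,\dots,f_r)$ is injective on $G$. So the $f_i$ generate the function field of $G$ over $\C(z)$. Choose $\lambda\in\mathbb Z^r$ such that $w=w_\lambda$ is a primitive element. On $G$, the functions $z,w$ satisfy an irreducible polynomial equation, say of total degree $e$. Each $f_i$ is a polynomial in $z,w$ divided by a nonzero polynomial in $z$. Lifting these relations, we get identities on $\Omega$:
\begin{equation}\label{eq:lifted}
 P(\pi,z,w)=0,\qquad Q_i(\pi,z)\,f_i=R_i(\pi,z,w)\quad(1\le i\le r).
\end{equation}
Here $P,R_i\in\OO(B)[z,w]$ and $0\ne Q_i\in\OO(B)[z]$. Moreover, $\deg P=e$, and $P(t_1,\cdot)$ is irreducible of degree $e$ and involves $w$.

The irreducible polynomials of degree exactly $e$ are Zariski open among those of degree at most $e$. Hence $P(t,\cdot)$ is irreducible for $t$ outside a proper analytic set. Choose $0\ne b\in\OO(B)$ vanishing on this set and on $\Sigma$. As a polynomial in $w$, $P$ has a nonzero leading coefficient $a\in\OO(B)[z]$. Its discriminant $\operatorname{disc}_wP$ is also nonzero, because $P(t,\cdot)$ is irreducible for general $t$. Put
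\[
 Q=b\cdot a\cdot\operatorname{disc}_wP\cdot Q_1\cdots Q_r,\qquad V=\{P=0,\ Q\ne0\}.
\]
Then $V$ is a finite covering of $\{Q\ne0\}\subset B\times\C^n$. Let $Z$ be the zero set of the holomorphic section $\vartheta\,s_0^{\deg Q}Q(\pi,z)$, so that $X\setminus Z=\Omega\cap\{Q(\pi,z)\ne0\}$.

The map $\Phi=(\pi,z,w)\colon X\setminus Z\to V$ is a local biholomorphism, since both sides are unramified over $B\times\C^n$. By \eqref{eq:lifted}, $\Phi(x)$ determines the values $f_i(x)$. So $\Phi$ is injective by Proposition~\ref{prop:generators}(3).

\smallskip\noindent\textbf{Step 3}. It remains to prove surjectivity. Fix $t$ with $V_t\ne\varnothing$. Then $b(t)\ne0$, so $t\notin\Sigma$ and $P(t,\cdot)$ is irreducible. In particular, $V_t$ is connected. The set $\Phi(X_t\setminus Z)$ is open in $V_t$. It is nonempty, because $z(\Omega_t)$ is a nonempty open subset of $\C^n$. We show that it is closed.

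Suppose that $x_j\in X_t\setminus Z$ and $\Phi(x_j)\to y\in V_t$. By \eqref{eq:lifted}, the values $f_i(x_j)$ are bounded, and so are the $z(x_j)$. Proposition~\ref{prop:generators}(4) gives $\rho>0$ with $\delta(x_j)>2\rho$ for all $j$. Decrease $\rho$ so that $Q(t,\cdot)$ has no zero on the ball $\mathbb B$ of radius $\rho$ around $z(y)$.

For large $j$ we have $z(x_j)\in\mathbb B$, so $\Omega_t$ contains a full sheet over $\mathbb B$ through $x_j$. The map $\Phi$ sends it onto the sheet of $V_t$ over $\mathbb B$ through $\Phi(x_j)$. For large $j$, the latter sheet contains $y$. Thus $y$ lies in the image, and $\Phi(X_t\setminus Z)=V_t$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_0$ be the non-pluripolar set in the hypothesis. For $t\in E_0$, let $M_t\subset X_t$ be the complement of a proper analytic set which is biholomorphic to an affine variety. Let $\overline M_t$ be a smooth projective compactification with normal crossing boundary $D_t$. By \cite{Sak77},
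\[
 A_m(X_t)\subseteq A_m(M_t)=H^0\bigl(\overline M_t,\,mK_{\overline M_t}+(m-1)D_t\bigr).
\]
So $A_m(X_t)$ is finite-dimensional and consists of forms that are algebraic on $M_t$.

A countable union of pluripolar sets is pluripolar. We can therefore fix $m$ such that $A_m(X_t)$ contains $n+1$ forms with nonzero Wronskian for all $t$ in a non-pluripolar subset $E_1\subseteq E_0$. Theorem~\ref{thm:direct}, in case (b), gives finitely many global sections of $\Lambda=mK_{X/B}$ which restrict to a basis of $A_m(X_t)$ outside a pluripolar set $\Pi$. Look at one point of $E_1\setminus\Pi$. The Wronskian is multilinear and alternating, so $n+1$ of these sections, say $s_0,\dots,s_n$, have $W\not\equiv0$. Define $z$, $\vartheta$, $\Omega$ and $\Sigma_0$ from them as above. For every regular value $t\notin\Pi\cup\Sigma_0$, these sections show that $X_t$ is of general type.

Let $t\in E_0\setminus(\Pi\cup\Sigma_0)$. The $s_{i,t}$ are algebraic on $M_t$. Hence $M_t\cap\Omega_t$ is a nonempty Zariski open subset of $M_t$, on which $z$ is an \'etale morphism. For a suitable polynomial $q\ne0$, the set $M_t\cap\Omega_t\cap\{q(z)\ne0\}$ is therefore a finite covering of $\{q\ne0\}$. This set is dense in $\Omega_t\cap\{q(z)\ne0\}$. It is also closed there, being proper over $\{q\ne0\}$. So the two sets coincide, and $t$ is a finite value.

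Theorem~\ref{thm:criterion} now gives \eqref{eq:main}. Finally, $\{t:Q(t,\cdot)\equiv0\}$ is a proper analytic subset of $B$. For $t$ outside it, $X_t\setminus Z$ is biholomorphic to the nonempty affine variety $\{P(t,\cdot)=0,\ Q(t,\cdot)\ne0\}$.
\end{proof}

\section{The algebraicity theorem for holomorphic functions}\label{sec:functions}

We recall a theorem of Grauert--Remmert \cite{GR56}; see also \cite{Ued80}. Combined with the Docquier--Grauert solution of the Levi problem \cite{DG60}, it takes the following form.

\begin{theorem}\label{thm:GR}
Let $M$ be a Stein manifold, $S\subset M$ a nowhere dense analytic subset, and $T\subseteq M\setminus S$ an open set. If $T$ is locally pseudoconvex at every point of $M\setminus S$, then the interior of $T\cup S$ is Stein.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:functions}]
Let $M$ be the given manifold. The function $f$ has countably many critical values, so the critical levels have countably many irreducible components in all. We may ignore them. Delete from $M$ the hypersurface components of the critical set. The manifold remains Stein and connected, and the regular levels are unchanged. The remaining critical set $S$ has codimension at least two.

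Call the connected components of the levels of $f|_{M\setminus S}$ \emph{leaves}. Let $\tau\colon U\to M\setminus S$ be a holomorphic section of $f$ over a disc $U\subset\C$. Following Nishino, we consider the \emph{tube} $T$, the union of the leaves through $\tau(U)$. It is open and connected, and it contains exactly one leaf $T_t$ over each $t\in U$. In a product chart of $f|_{M\setminus S}$, it is the product of an open subset of $\C$ with a polydisc. So it is locally pseudoconvex off $S$, and the interior $\widehat T$ of $T\cup S$ is Stein by Theorem~\ref{thm:GR}.

Since $f$ is open and $T$ is dense in $\widehat T$, we have $f(\widehat T)=U$. The fiber $\widehat T_t$ has pure dimension $n$, while $\dim S<n$. Hence $T_t$ is dense in $\widehat T_t$, and $\widehat T\to U$ is a Stein family. Over a regular value of $f$, its fiber is a connected component of the level set.

Call a tube \emph{good} if, over a non-polar set of regular values, its leaves are almost algebraic and of general type. Countably many tubes cover $M\setminus S$, so one of them is good by hypothesis. By Theorem~\ref{thm:main}, the leaves of a good tube have both properties outside a polar set of values. Two tubes that meet share their leaves over a nonempty open set of values. Hence every tube meeting a good tube is good. As $M\setminus S$ is connected, all tubes of the cover are good. In each of them, Theorem~\ref{thm:main} leaves only countably many leaves that are not almost algebraic.
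\end{proof}

\section{Examples}\label{sec:examples}

All families in this section are submersions with connected fibers.

\begin{example}[Pluripolar sets do not suffice]
Let $\phi<0$ be subharmonic on $\Delta$ with $\phi\not\equiv-\infty$, and put
\[
 X=\{(t,y)\in\Delta\times(\C\setminus\{0,1\}):\log|y|+\phi(t)<0\}.
\]
Over $\{\phi=-\infty\}$, which can be made to contain any given polar subset of $\Delta$, the fiber is $\C\setminus\{0,1\}$. Every other fiber carries non-constant bounded holomorphic functions, so it is not almost algebraic.
\end{example}

The remaining examples are affine modifications in the sense of \cite{KZ99}, with transcendental centers. Let $N$ be a Stein manifold and let $h\in\OO(N)$ have a smooth reduced zero divisor $D$. Let $C\subset D$ be a closed submanifold. Denote by $N'$ the blow-up of $N$ along $C$, with the strict transform of $D$ removed. If $C=\{h=0,\ y=0\}$ in local coordinates $(\xi,h,y)$, then $(\xi,h,y/h)$ are coordinates on $N'$.

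The manifold $N'$ is Stein. Indeed, the ideal of $C$ has finitely many global generators $g_1,\dots,g_l$ by \cite{Kri63}, and $N'$ is the closure in $N\times\C^l$ of the graph of $(g_1/h,\dots,g_l/h)$.

We fix a proper holomorphic embedding $c\colon\Delta\to\C^2$, which exists by \cite{Ste72}, and put $Y=(\C\setminus\{0,1\})^2$. Note that an almost algebraic manifold has finitely generated fundamental group, since this group is a quotient of that of an affine variety.

\begin{example}[General type is needed]
Take $N=\C_t\times\C_x\times\C^2_y$, $h=e^x-1$, and
\[
 C=\{|t|<1,\ e^x=1,\ y=c(t)\}.
\]
The set $C$ is closed because $c$ is proper. Consider the Stein family $N'\to\C_t$. For $|t|<1$, the functions $x$ and $(y-c(t))/(e^x-1)$ identify the fiber with $\C^3$. For $|t|\ge1$, the fiber is $\{e^x\ne1\}\times\C^2$. Its fundamental group is not finitely generated, so it is not almost algebraic.
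\end{example}

\begin{example}[The word ``almost'' is needed]\label{ex:almost}
Let $\gamma\colon\Delta\to\Delta\setminus\{0\}$ be the universal covering. Take $N=\C_t\times(\C_x\setminus\{1,2\})\times Y$, $h=x$, and
\[
 C=\{(\gamma(\zeta),0,c(\zeta)):\zeta\in\Delta,\ c(\zeta)\in Y\}.
\]
This is a closed submanifold, unramified over $\C_t$. So $N'\to\C_t$ is a submersion. For $|t|\ge1$, the fiber is the affine variety $M=(\C\setminus\{0,1,2\})\times Y$, which is of log general type.

The set $c^{-1}(\C^2\setminus Y)$ is discrete. Hence, for all but countably many $t\in\Delta$, the set $C_t$ is infinite. The fiber $N'_t$ is then the union of $M$ and a hypersurface $D'$ with infinitely many components, each a copy of $\C^2$. The Gysin sequence
\[
 H^1(M,\C)\to H^0(D',\C)\to H^2(N'_t,\C)
\]
shows that $b_2(N'_t)=\infty$. These fibers are not biholomorphic to algebraic varieties.
\end{example}

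\begin{example}[Exceptional fibers occur]
This example is close to that of \cite[\S10]{For23}. Take $N=\C_t\times Y$, $h=t$, and $C=\{0\}\times\Gamma$, where $\Gamma=\{y\in Y:y_2=e^{y_1}\}$. The fibers of $N'\to\C_t$ over $t\ne0$ are equal to $Y$. The fiber over $0$ is $\Gamma\times\C$. Since $\Gamma$ is a plane with infinitely many punctures, this fiber is not almost algebraic.
\end{example}

Products with powers of $\C\setminus\{0,1\}$ give the same phenomena in all higher fiber dimensions.

\begin{thebibliography}{DWZZ18}

\bibitem[Ber98]{Ber98} B. Berndtsson, \emph{Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions}, Math. Ann. 312 (1998).

\bibitem[BP10]{BP10} B. Berndtsson and M. P\u aun, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[B\l o13]{Blo13} Z. B\l ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. 193 (2013).

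\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. 15 (1982).

\bibitem[Dem00]{Dem00} J.-P. Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Progr. Math. 188, Birkh\"auser, 2000.

\bibitem[DWZZ18]{DWZZ18} F. Deng, Z. Wang, L. Zhang and X. Zhou, \emph{New characterizations of plurisubharmonic functions and positivity of direct image sheaves}, arXiv:1809.10371.

\bibitem[DG60]{DG60} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960).

\bibitem[For23]{For23} F. Forstneri\v c, \emph{Recent developments on Oka manifolds}, Indag. Math. 34 (2023); arXiv:2006.07888.

\bibitem[GR56]{GR56} H. Grauert and R. Remmert, \emph{Konvexit\"at in der komplexen Analysis}, Comment. Math. Helv. 31 (1956).

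\bibitem[GZ15]{GZ15} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).

\bibitem[H\"or90]{Hor90} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[KZ99]{KZ99} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups 4 (1999).

\bibitem[Kri63]{Kri63} B. Kripke, \emph{Finitely generated coherent analytic sheaves}, Bull. Amer. Math. Soc. 69 (1963).

\bibitem[Nis69]{Nis69} T. Nishino, \emph{Nouvelles recherches sur les fonctions enti\`eres de plusieurs variables complexes (II)}, J. Math. Kyoto Univ. 9 (1969), 221--274.

\bibitem[Nis70]{Nis70} T. Nishino, \emph{Nouvelles recherches \dots\ (III)}, J. Math. Kyoto Univ. 10 (1970), 245--271.

\bibitem[Nis73]{Nis73} T. Nishino, \emph{Nouvelles recherches \dots\ (IV)}, J. Math. Kyoto Univ. 13 (1973), 217--272.

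\bibitem[Nis75]{Nis75} T. Nishino, \emph{Nouvelles recherches \dots\ (V)}, J. Math. Kyoto Univ. 15 (1975).

\bibitem[Ohs20a]{Ohs20a} T. Ohsawa, \emph{$L^2$ proof of Nishino's rigidity theorem}, Kyoto J. Math. 60 (2020), 1047--1050.

\bibitem[Ohs20b]{Ohs20b} T. Ohsawa, \emph{Generalizations of theorems of Nishino and Hartogs by the $L^2$ method}, Math. Res. Lett. 27 (2020).

\bibitem[OT87]{OT87} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).

\bibitem[Sak77]{Sak77} F. Sakai, \emph{Kodaira dimensions of complements of divisors}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem[Ste72]{Ste72} J.-L. Stehl\'e, \emph{Plongements du disque dans $\C^2$}, S\'eminaire P. Lelong 1970--71, Lecture Notes in Math. 275, Springer, 1972.

\bibitem[Ued80]{Ued80} T. Ueda, \emph{Pseudoconvex domains over Grassmann manifolds}, J. Math. Kyoto Univ. 20 (1980).

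\bibitem[Xia26]{Xia26} M. Xia, \emph{Analytic Bertini theorem II --- The local case}, arXiv:2607.25230.

\bibitem[Yam73]{Yam73} H. Yamaguchi, \emph{Sur une uniformit\'e des surfaces constantes d'une fonction enti\`ere de deux variables complexes}, J. Math. Kyoto Univ. 13 (1973), 417--433.

\end{thebibliography}
\end{document}
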